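\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\RePt}{\mathrm{Re}\,}
\newcommand{\ImPt}{\mathrm{Im}\,}
\newcommand{\MM}{\mathcal{M}}

\begin{document}

\title[Norms of Bergman and Cauchy--Szeg\H{o} projections]{Sharp growth of the norms of Bergman-type and Cauchy--Szeg\H{o} projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $L^p$ norms of the standard weighted Bergman projections and of the Cauchy--Szeg\H{o} projection on the unit ball of $\CC^n$ have been conjectured to equal a quotient of Gamma functions. We prove that this value is correct up to a factor $C_pn^4$, for all $1<p<\infty$ and all weights. This closes an exponential gap: the norms grow like $(2p^{-1/p}q^{-1/q})^n$, where $1/p+1/q=1$. On the disk we find the exact behaviour at both ends of the scale of weights. As $\alpha\to\infty$, the ratio of the norm to its conjectured value tends to $1$, uniformly in $p$. As $\alpha\to-1$, the norm tends to a constant defined by Hardy martingales, which for every $p\neq2$ is strictly larger than the norm of the Riesz projection.
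\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $\ball$ be the unit ball of $\CC^n$ and let $\sigma$ be the normalized surface measure on its boundary $\sph$. For $\alpha>-1$, let $v_\alpha$ be the probability measure on $\ball$ with density proportional to $(1-|z|^2)^\alpha$, and put $v_{-1}=\sigma$. Throughout,
\[
1<p<\infty,\qquad q=\frac p{p-1},\qquad c=n+1+\alpha .
\]
The orthogonal projection of $L^2(v_\alpha)$ onto the closure of the holomorphic polynomials is
\[
P_\alpha f(z)=\int\frac{f(w)}{(1-\langle z,w\rangle)^{c}}\,dv_\alpha(w).
\]
For $\alpha>-1$ this is the weighted Bergman projection. For $\alpha=-1$ one takes boundary values and obtains the Cauchy--Szeg\H{o} projection, a singular integral, which for $n=1$ is the Riesz projection.

We write $N_p(n,\alpha)$ for the norm of $P_\alpha$ on $L^p(v_\alpha)$, and we set
\[
\Lambda_p(c):=\frac{\Gamma(c/p)\Gamma(c/q)}{\Gamma^2(c/2)},\qquad
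\kappa_p:=\frac2{p^{1/p}q^{1/q}} .
\]
Note that $1<\kappa_p<2$ for $p\ne2$. This paper determines how $N_p(n,\alpha)$ grows with the dimension and with the weight. The main result is the following.

\begin{theorem}\label{thm:main}
For each $1<p<\infty$ there is a constant $C_p$ such that
\begin{equation}\label{eqn:main}
\Lambda_p(n+1+\alpha)~\le~N_p(n,\alpha)~\le~C_p\,n^4\,\Lambda_p(n+1+\alpha)
\end{equation}
for all $n\ge1$ and $\alpha\ge-1$. In particular, for the Cauchy--Szeg\H{o} projection and for each weighted Bergman projection,
\[
\lim_{n\to\infty}N_p(n,\alpha)^{1/n}=\kappa_p .
\]
\end{theorem}

The Cauchy--Szeg\H{o} projection is bounded on $L^p$ by the work of Kor\'anyi and V\'agi \cite{KV}; for the Bergman-type projections see Forelli and Rudin \cite{FR}. Hollenbeck and Verbitsky \cite{HV} proved that $N_p(1,-1)=\csc(\pi/p)=\Lambda_p(1)$. The order of the Bergman norm as a function of $p$ was found by Zhu \cite{Zhu} and made quantitative by Dostani\'c \cite{Dos}. The constant $\Lambda_p$ comes from Liu \cite{Liu1,Liu2}, who studied the ball and the Siegel half-space, and from Liu, Per\"al\"a and Zhou \cite{LPZ}, who studied all weights on the disk. The lower bound in \eqref{eqn:main} is theirs, and their conjectures can be combined as follows.

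\begin{conjecture}[Liu; Liu, Per\"al\"a and Zhou]
For $1<p<\infty$,
\[
N_p(n,\alpha)=\Lambda_p(n+1+\alpha).
\]
\end{conjecture}

The upper bounds in these papers replace the kernel by its modulus. For $\alpha=0$ the resulting bound grows like $2^n$, so it is exponentially far from the conjectured value. For $\alpha=-1$ it is infinite. Theorem \ref{thm:main} captures the missing cancellation.

On the disk, the same method loses a factor which tends to $p^{1/p}q^{1/q}$ as $\alpha\to\infty$. Our second result removes this factor, so that the conjecture is asymptotically exact for large weights.

\begin{theorem}\label{thm:large}
We have
\[
\lim_{\alpha\to\infty}\ \sup_{1<p<\infty}\frac{N_p(1,\alpha)}{\Lambda_p(2+\alpha)}=1 .
\]
\end{theorem}

The evidence for the conjecture in \cite{LPZ} came from the other end of the scale: as $\alpha\to-1$, the lower bound tends to the norm of the Riesz projection. It turns out that the norms themselves do not. To describe their limit, let $w=(w_0,\dots,w_N)$ be positive numbers with sum $1$. Let $L^p_w$ be the space of tuples $f=(f_0,\dots,f_N)$, where $f_j\in L^p(\TT^j)$ is a function of $\zeta_1,\dots,\zeta_j$, with $\|f\|^p=\sum w_j\|f_j\|_p^p$. Such a tuple is a \emph{Hardy martingale} \cite{Gar} if each $f_j-f_{j-1}$ has only strictly positive frequencies in $\zeta_j$. Let $H_w$ be the orthogonal projection of $L^2_w$ onto the Hardy martingales, and let
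\[
M_p:=\sup_{N,w}\|H_w\|_{L^p_w\to L^p_w}.
\]

\begin{theorem}\label{thm:hardy}
For $1<p<\infty$, we have
\[
\lim_{\alpha\to-1^+}N_p(1,\alpha)=M_p<\infty .
\]
If $p\ne2$, then $M_p>\csc(\pi/p)$.
\end{theorem}

So for no $p\neq 2$ can the factor $C_pn^4$ in \eqref{eqn:main} be replaced by $1$. We do not determine the exact value of $N_p(n,\alpha)$ at any new point.

The number $\kappa_p^n$ is the norm of the Fock projection on $\CC^n$. It was computed by Gryc and Kemp \cite{GK} from Lieb's theorem on Gaussian kernels \cite{Lieb}, and it controls the projection onto the homogeneous polynomials of any one degree. The difficulty in Theorem \ref{thm:main} is to add infinitely many degrees, when the usual Calder\'on--Zygmund constants are exponential in $n$. We arrange the argument so that these constants enter only through their logarithms.

Several known devices are used on the way: the conjugation method for commutators \cite{CRW}, random partitions \cite{CKR}, periodization in the manner of de Leeuw \cite{dL}, and a summation over widely separated scales which goes back to Carbery \cite{Car}, Seeger \cite{See} and the Burkholder--Rosenthal inequality \cite{Bur}. Theorem \ref{thm:large} rests on a Gaussian inequality which we prove by Janson's flow \cite{Jan}. Theorem \ref{thm:hardy} uses lacunary transference as in \cite{Bou} and Edgar's chain of M\"obius maps \cite{Edg}.

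\section{Preliminaries}

\noindent Since $P_\alpha$ and $H_w$ are self-adjoint, all three theorems are symmetric in $p$ and $q$, and they are trivial for $p=2$. \emph{We assume from now on that $p>2$.} The letter $C$ denotes absolute constants and $C_p$ denotes constants depending only on $p$; both may change from line to line. The norm of an operator $T$ on $L^p$ is written $\|T\|_p$.

By Stirling's formula, locally uniformly in $p$,
\begin{equation}\label{eqn:stirling}
\Lambda_p(c)\sim\tfrac12\sqrt{pq}\,\kappa_p^{\,c}\qquad(c\to\infty).
\end{equation}
Hence $\Lambda_p(c)$ and $\kappa_p^c$ are comparable for $c\ge1$, with constants depending on $p$. We need the main theorem of \cite{LPZ}: for $n=1$ and $c=2+\alpha>1$,
\[
\Lambda_p(c)\le N_p(1,\alpha)\le(c-1)\frac{\Gamma(\frac{c-1}p)\Gamma(\frac{c-1}q)}{\Gamma^2(c/2)} .
\]
Log-convexity gives $x\Gamma(x)\le(x+h)^{1-h}\Gamma(x+h)$ for $0\le h\le1$. Taking $x=(c-1)h$ with $h=1/p$ and $h=1/q$, we get
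\begin{equation}\label{eqn:LPZ}
1\le\frac{N_p(1,\alpha)}{\Lambda_p(2+\alpha)}\le\frac{2+\alpha}{1+\alpha}\,p^{1/p}q^{1/q}.
\end{equation}

On the Siegel half-space we use the coordinates $z_n=t+i(y+|z'|^2)$, where $z'\in\CC^{n-1}$, $t\in\RR$, $y>0$, and the measure $y^\alpha\,dz'\,dt\,dy$. For $\alpha=-1$ we use its boundary $y=0$ with the measure $dz'\,dt$. Let $N'_p(n,\alpha)$ be the norm of the corresponding projection. The last assertion of the next lemma is also in \cite{DL}.

\begin{lemma}\label{lem:cayley}
We have $N'_p(n,\alpha)=N_p(n,\alpha)$ for $\alpha>-1$, and $N'_p(n,-1)\le N_p(n,-1)$.
\end{lemma}

\begin{proof}
For $|\xi|\le1$, put $h_\xi(z)=(1+\xi z_n)^{c(1-2/p)}$ and $P^\xi f=h_\xi P_\alpha(f/h_\xi)$. There is a map $\varphi$ which pulls the measure of its target back to $|J|^{2c}dv_\alpha$, where $J$ is a constant multiple of $(1+\xi z_n)^{-1}$. It is an automorphism of $\ball$ if $|\xi|<1$, and a Cayley transform if $|\xi|=1$. The unitary map $f\mapsto J^c f\circ\varphi$ intertwines the two projections, while $f\mapsto J^{2c/p}f\circ\varphi$ is an isometry of the $L^p$ spaces. Therefore $\|P^\xi\|_p$ equals $N_p(n,\alpha)$ for $|\xi|<1$, and $N_p'(n,\alpha)$ for $|\xi|=1$.

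If $f,g$ are bounded and vanish near $(0,\dots,0,-1)$, then $\langle P^\xi f,g\rangle$ is continuous as $\xi\to1^-$. This gives $N_p'\le N_p$. If $\alpha>-1$ and $f,g\in C_c(\ball)$, then $\langle P^\xi f,g\rangle$ is holomorphic near $\{|\xi|\le1\}$, and the maximum principle gives $N_p\le N_p'$.
\end{proof}

\begin{corollary}\label{cor:product}
For $\alpha>-1$, we have $N_p(n,\alpha)\le N_p(n,-1)\,N_p(1,\alpha)$.
\end{corollary}

\begin{proof}
Work on the Siegel half-space and take the Fourier transform in $t$. At a frequency $\lambda>0$ the Bergman space consists of the functions $e^{-\lambda y}e^{-\lambda|z'|^2}F(z')$ with $F$ entire, and at $\lambda<0$ it is trivial. So the Bergman projection is the product of the Cauchy--Szeg\H{o} projection in $(z',t)$ and the weighted Bergman projection of the half-plane in $(t,y)$. Now use Fubini's theorem and Lemma \ref{lem:cayley}.
\end{proof}

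\begin{lemma}[Gryc and Kemp \cite{GK}]\label{lem:fock}
The orthogonal projection of $L^2(\CC^n)$ onto the functions $e^{-|z|^2/2}F(z)$, $F$ entire, has norm $\kappa_p^n$ on $L^p(\CC^n)$.
\end{lemma}

Let $\Pi_k$ be the orthogonal projection of $L^2(\sigma)$ onto the homogeneous holomorphic polynomials of degree $k$. Its kernel is $d(k)\langle\zeta,\eta\rangle^k$, where
\[
d(x)=\frac{(x+1)\cdots(x+n-1)}{(n-1)!}.
\]

\begin{corollary}\label{cor:degree}
For every $k\ge0$, we have $\|\Pi_k\|_p\le\kappa_p^n$.
\end{corollary}

\begin{proof}
After averaging over rotations, it suffices to consider $f$ with $f(e^{it}\zeta)=e^{ikt}f(\zeta)$. Let $\phi(r)=r^ke^{-r^2/2}$, with norms taken with respect to $r^{2n-1}dr$. The Fock projection maps $\phi(r)^{q-1}f(\zeta)$ to $\|\phi\|_q^q\|\phi\|_2^{-2}\phi(r)\Pi_kf(\zeta)$. By Lemma \ref{lem:fock},
\[
\frac{\|\phi\|_p\|\phi\|_q}{\|\phi\|_2^2}\,\|\Pi_kf\|_p\le\kappa_p^n\|f\|_p ,
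\]
and the fraction is at least $1$ by H\"older's inequality.
\end{proof}

Finally, let $n\ge2$. We recall from \cite[Sections 5.1 and 5.2]{Rud} that $\varrho(\zeta,\eta)=|1-\langle\zeta,\eta\rangle|^{1/2}$ is a metric on $\sph$, and that the measure $V(r)$ of a ball of radius $r$ satisfies
\begin{equation}\label{eqn:volume}
2^{-n}r^{2n}\le V(r)\le2^nr^{2n},\qquad 0<r\le\sqrt2 .
\end{equation}
By the covering lemma, the associated maximal function satisfies $\|\MM f\|_r\le C_r^n\|f\|_r$ for $r>1$. Summing over the sets $\varrho^2<2^ly$, $l\ge0$, we also find that
\begin{equation}\label{eqn:majorant}
\int_\sph E_y(\zeta,\eta)|f(\eta)|\,d\sigma(\eta)\le16^n\MM f(\zeta),\qquad
E_y:=y^{-n}\Big(1+\frac{\varrho^2}y\Big)^{-n-1}.
\end{equation}
In particular, by Schur's test, the kernel $E_y$ defines an operator of norm at most $16^n$ on $L^p(\sigma)$.

\section{The proof of Theorem \ref{thm:main}: a single scale}

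\noindent In this section and the next, $n\ge2$. Let $\theta$ be the convolution of the indicator of $(-\infty,3/2]$ with $3n+1$ uniform probability densities on centred intervals of length $1/(3n+1)$. Then $\theta$ is nonincreasing, $\theta=1$ on $(-\infty,1]$, $\theta=0$ on $[2,\infty)$, and $|\theta^{(l)}|\le(8n)^l$ for $l\le3n$. For $2^j\ge n$, put
\[
\mu_j(x)=\theta(2^{-j}x)-\theta(2^{1-j}x),\qquad T_j=\sum_k\mu_j(k)\Pi_k,\qquad y_j=n2^{-j}.
\]
The function $\mu_j$ takes values in $[0,1]$, vanishes outside $(2^{j-1},2^{j+1})$, and equals $1$ at $2^j$. Thus $\|T_j\|_2=1\le\|T_j\|_p$. The kernel of $T_j$ is $F_j(\langle\zeta,\eta\rangle)$, where $F_j(w)=\sum_k\mu_j(k)d(k)w^k$.

\begin{proposition}\label{prop:scale}
There is an absolute constant $C_0\ge1$ such that $\|T_j\|_p\le Cn^3\kappa_p^n$ whenever $2^j\ge C_0n^3$.
\end{proposition}

We drop the index $j$ for the rest of the section, and start with a crude kernel estimate.

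\begin{lemma}\label{lem:kernel}
There is an absolute constant $A\ge1$ such that
\[
|F(w)|+y|F'(w)|\le A^ny^{-n}\Big(1+\frac{|1-w|}y\Big)^{-3n},\qquad|w|\le1 .
\]
\end{lemma}

\begin{proof}
On the support of $\mu$ we have $d(x)\le(3\cdot2^j)^{n-1}/(n-1)!\le(9/y)^{n-1}$ and $|d^{(l)}(x)|\le(2y)^ld(x)$. Also $|\mu^{(l)}|\le2(16y)^l$. So $b=\mu d$ satisfies
\[
|b^{(l)}|\le2(18y)^l(9/y)^{n-1},\qquad 0\le l\le3n .
\]
The coefficients of $(1-w)^lF(w)$ are the $l$th differences of $b$, and at most $5n/y$ of them are nonzero. Hence $|1-w|^l|F(w)|\le C^ny^{l-n}$. Take $l=0$ and $l=3n$. The same argument applied to $xb(x)$ gives the bound for $F'$.
\end{proof}

In particular,
\begin{equation}\label{eqn:FE}
|F(\langle\zeta,\eta\rangle)|\le A^n(1+\varrho^2/y)^{-n}E_y(\zeta,\eta).
\end{equation}
The next lemma is the key step. It bounds a commutator by a small multiple of the unknown norm of $T$, although \eqref{eqn:FE} overestimates that norm exponentially.

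\begin{lemma}\label{lem:commutator}
There is an absolute constant $L\ge1$ with the following property. Let $R=L\sqrt y$, and let $\chi:\sph\to[-1,1]$ satisfy $|\chi(\zeta)-\chi(\eta)|\le2\varrho(\zeta,\eta)/R$. Then
\[
\|\chi T-T\chi\|_p\le\tfrac14\|T\|_p .
\]
\end{lemma}

\begin{proof}
Put $b=12\log(16eA)$ and $L=2be^b$. Considering $x\le e^b$ and $x>e^b$ separately, we see that
\[
2b\min(1,x/L)\le1+\log(1+x^2),\qquad x\ge0 .
\]
The operator function $T(z)=e^{iz\chi}Te^{-iz\chi}$ is entire and bounded on horizontal strips, and its norm is $\|T\|_p$ for real $z$. If $|\ImPt z|=bn$, its kernel is at most $e^n(1+\varrho^2/y)^n|F|$ in modulus. So $\|T(z)\|_p\le(16eA)^n$ on these two lines, by \eqref{eqn:FE} and \eqref{eqn:majorant}. Since $\|T\|_p\ge1$, the three lines theorem gives
\[
\|T(z)\|_p\le(16eA)^{12/b}\|T\|_p=e\|T\|_p,\qquad|z|\le12 .
\]
By Cauchy's estimate, $\|T'(0)\|_p\le\frac e{12}\|T\|_p\le\frac14\|T\|_p$.
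\end{proof}

\begin{lemma}\label{lem:local}
Suppose that $16nR\le1$, and let $B\subset\sph$ be a ball of radius $16nR$. Then $\|T\|_p\le4\|1_BT1_B\|_p$.
\end{lemma}

\begin{proof}
By \eqref{eqn:volume}, $V(16nR)\le2^{4n}V(8nR)$. Dividing $[8nR,16nR]$ into $4n$ equal intervals, we find $r\le16nR$ with $V(r+R)\le2V(r-R)$. Let $\omega_1,\omega_2,\dots$ be independent uniform points of $\sph$, and put
\[
\chi_i(\zeta)=\frac1R\min\Big\{R,\ \big(r-\varrho(\zeta,\omega_i)\big)_+,\ \min_{l<i}\big(\varrho(\zeta,\omega_l)-r\big)_+\Big\}.
\]
These functions are $1/R$-Lipschitz. The sets $\{\chi_i>0\}$ are disjoint, and each lies in a ball of radius $r$. Since $T$ commutes with the unitary group, it follows that $\|\sum\chi_iT\chi_i\|_p\le\|1_BT1_B\|_p$.

We have $\sum\chi_i(\zeta)^2=1$ if the first $\omega_i$ within distance $r+R$ of $\zeta$ is within distance $r-R$. This has probability at least $1/2$. Thus $a=\EE\sum\chi_i(\zeta)^2\ge1/2$, and $a$ does not depend on $\zeta$.

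Let $\chi=\sum\pm\chi_i$, with independent random signs. Lemma \ref{lem:commutator} applies to $\chi$. Taking expectations in $\chi^2T=\chi T\chi+\chi(\chi T-T\chi)$, we obtain
\[
a\|T\|_p\le\|1_BT1_B\|_p+\tfrac14\|T\|_p . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:scale}]
Put $\delta=(32nR)^2=(32L)^2n^32^{-j}$ and $C_0=2A(32L)^2$. Then $y\le\delta\le1/(2A)$, and Lemma \ref{lem:local} applies. We have $\sigma(B)\le\delta^n$, and $w=\langle\zeta,\eta\rangle$ satisfies $|1-w|\le\delta$ for $\zeta,\eta\in B$.

Let $m=\lfloor1/(2A\delta)\rfloor$ and $\omega=e^{2\pi i/m}$. For such $w$ and $0<|l|\le m/2$,
\begin{equation}\label{eqn:roots}
|1-\omega^lw|\ge4|l|/m-\delta\ge7A\delta|l| .
\end{equation}
In particular, the $m$ sets $\omega^lB$ are disjoint. Consider the operator
\[
\widetilde T=\sum_{m\mid k}\mu(k)\Pi_k .
\]
It has at most $2^{j+1}/m\le4C_0n^3$ terms, so $\|\widetilde T\|_p\le4C_0n^3\kappa_p^n$ by Corollary \ref{cor:degree}.

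Let $f$ be supported in $B$, and put $\tilde f(\zeta)=\sum_{l=0}^{m-1}f(\omega^l\zeta)$. Then $\widetilde T\tilde f=m\widetilde Tf$, and this function is invariant under $\zeta\mapsto\omega\zeta$. Hence
\[
m\int_B|m\widetilde Tf|^p\,d\sigma\le\|\widetilde T\tilde f\|_p^p\le m\|\widetilde T\|_p^p\|f\|_p^p ,
\]
that is, $\|1_B\,m\widetilde T\,1_B\|_p\le\|\widetilde T\|_p$.

The kernel of $m\widetilde T$ is $\sum_{l=0}^{m-1}F(\omega^lw)$. By \eqref{eqn:roots} and Lemma \ref{lem:kernel}, on $B\times B$ it differs from $F(w)$ by at most
\[
\sum_{l\ne0}A^ny^{2n}(7A\delta|l|)^{-3n}\le\delta^{-n}\le\sigma(B)^{-1}.
\]
Therefore $\|1_BT1_B\|_p\le\|\widetilde T\|_p+1$, and Lemma \ref{lem:local} finishes the proof.
\end{proof}

\section{The proof of Theorem \ref{thm:main}: summing the scales}

\begin{proposition}\label{prop:szego}
We have $N_p(n,-1)\le C_pn^4\kappa_p^n$.
\end{proposition}

\begin{proof}
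Let $f$ be a polynomial in $\zeta,\bar\zeta$ with $\|f\|_p=1$, and let $j_0$ be the least integer with $2^{j_0}\ge C_0n^3$. Then
\[
P_{-1}f=\sum_k\theta(2^{1-j_0}k)\Pi_kf+\sum_{j\ge j_0}T_jf ,
\]
and both sums are finite. The first has norm at most $2^{j_0}\kappa_p^n\le Cn^3\kappa_p^n$. We split the second into residue classes modulo an integer $D\ge4$, which will be chosen with $D\le C_pn$. It suffices to bound each class by $C_pn^3\kappa_p^n$. Below, $i$ and $j$ run through one class.

Let $f_j$ be the part of $f$ whose frequencies under the rotations $\zeta\mapsto e^{it}\zeta$ lie in $[2^{j-1},2^{j+1})$. Put
\[
g_j=T_jf=T_jf_j,\qquad G=\Big(\sum_j|g_j|^2\Big)^{1/2},\qquad G_j=\Big(\sum_{i<j}|g_i|^2\Big)^{1/2}.
\]
The Littlewood--Paley theorem, applied on each circle $\{e^{it}\zeta\}$, gives
\begin{equation}\label{eqn:LP}
\Big\|\sum_jg_j\Big\|_p\le C_p\|G\|_p,\qquad\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_p\le C_p ,
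\end{equation}
with constants independent of $n$. Write $\phi_j=G_j^{(p-2)/2}$. Telescoping $G^p$ yields
\begin{equation}\label{eqn:telescope}
\|G\|_p^p\le C_p\sum_j\|g_j\|_p^p+C_p\sum_j\|\phi_jg_j\|_2^2 .
\end{equation}
By Proposition \ref{prop:scale} and \eqref{eqn:LP}, the first sum is at most $(C_pn^3\kappa_p^n)^p$. For the second sum we show that $\phi_j$ almost commutes with $T_j$.

Suppose that $r=\varrho(\zeta,\eta)\le\sqrt{y_i}$. Since $|\zeta-\eta|^2\le2r^2$, for $\omega\in\sph$ we have
\[
|\langle\zeta-\eta,\omega\rangle|\le|\langle\zeta-\eta,\eta\rangle|+|\zeta-\eta||\omega-\eta|\le r^2+2r\varrho(\eta,\omega).
\]
It follows that $1+\varrho(\eta,\omega)^2/y_i\le7(1+|1-w|/y_i)$ for all $w$ on the segment joining $\langle\eta,\omega\rangle$ to $\langle\zeta,\omega\rangle$. The bound for $F_i'$ in Lemma \ref{lem:kernel} and \eqref{eqn:majorant} then give
\[
|g_i(\zeta)-g_i(\eta)|\le C^n\,r\,y_i^{-1/2}\,\MM f(\eta).
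\]

Put $\tau=2^{-D/4}$ and sum over $i<j$. If $D$ is at least a large absolute multiple of $n$, we get
\[
|G_j(\zeta)-G_j(\eta)|\le C^n\tau\MM f(\eta)\le\tau^{1/2}\MM f(\eta)\qquad\text{for }\varrho(\zeta,\eta)\le\sqrt{y_j}/\tau .
\]
For these pairs, with $\gamma=\min(1,(p-2)/2)$,
\[
|\phi_j(\zeta)-\phi_j(\eta)|^2\le C_p\tau^\gamma\big(G(\eta)+\MM f(\eta)\big)^{p-2}.
\]
For all other pairs, \eqref{eqn:FE} gives $|F_j(\langle\zeta,\eta\rangle)|\le A^n\tau^2E_{y_j}(\zeta,\eta)$. Using \eqref{eqn:majorant} in both regions, we obtain
\[
\int_\sph|F_j(\langle\zeta,\eta\rangle)|\,|\phi_j(\zeta)-\phi_j(\eta)|^2\,d\sigma(\zeta)\le C_p^n\tau^\gamma W(\eta),
\]
where $W=(G+\MM f)^{p-2}+\MM(G^{p-2})$ does not depend on $j$. By the Cauchy--Schwarz inequality,
\[
\|(\phi_jT_j-T_j\phi_j)f_j\|_2^2\le C_p^n\tau^\gamma\int_\sph W|f_j|^2\,d\sigma .
\]

The maximal theorem gives $\|W\|_{p/(p-2)}\le C_p^n(\|G\|_p+1)^{p-2}$. Also $\|T_j\phi_jf_j\|_2^2\le\int G^{p-2}|f_j|^2d\sigma$. So H\"older's inequality and \eqref{eqn:LP} show that
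\[
\sum_j\|\phi_jg_j\|_2^2\le(C_p+C_p^n\tau^\gamma)(\|G\|_p+1)^{p-2}.
\]
We now take $D$ to be a multiple of $n$, depending only on $p$, so large that $C_p^n\tau^\gamma\le1$. Then \eqref{eqn:telescope} becomes
\[
\|G\|_p^p\le(C_pn^3\kappa_p^n)^p+C_p(\|G\|_p+1)^{p-2}.
\]
Thus $\|G\|_p\le C_pn^3\kappa_p^n$, and \eqref{eqn:LP} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The case $(n,\alpha)=(1,-1)$ is \cite{HV}. Otherwise, the image of $v_\alpha$ under $z\mapsto z_1$ is the measure $v_{n-1+\alpha}$ of the disk. A function of $z_1$ is orthogonal to every holomorphic monomial that contains another variable, so $P_\alpha$ acts on it as the projection $P_{n-1+\alpha}$ of the disk. The lower bound now follows from \eqref{eqn:LPZ}.

Next, $N_p(1,\alpha)\le C_p\kappa_p^{1+\alpha}$ for all $\alpha>-1$. Away from $\alpha=-1$ this follows from \eqref{eqn:LPZ} and \eqref{eqn:stirling}. Near $\alpha=-1$ it follows from Theorem \ref{thm:hardy}, whose proof does not use Theorem \ref{thm:main}. Corollary \ref{cor:product} and Proposition \ref{prop:szego} give $N_p(n,\alpha)\le C_pn^4\kappa_p^{n+1+\alpha}$, and we conclude by \eqref{eqn:stirling}.
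\end{proof}

\section{The proof of Theorem \ref{thm:large}}

\noindent For large $\alpha$ the projection is locally modelled on a Gaussian kernel. It is not the Fock kernel, and we first estimate its norm.

\begin{lemma}\label{lem:gauss}
The operator on $L^p(\RR^2)$ with kernel
\[
\mathcal G(x,s;u,t)=\exp\Big\{-\frac{(x-u)^2}2-\frac{(s-t)^2}{2pq}-i(x-u)\Big(\frac sp+\frac tq\Big)\Big\}
\]
has norm at most $g_p:=2\pi\sqrt{pq}\;p^{-1/p}q^{-1/q}$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the standard Gaussian measure on $\RR$, and consider on $L^p(ds\,d\gamma)$ the operator
\[
Tf(s,a)=\frac1{\sqrt{2\pi pq}}\iint\exp\Big\{-\frac{(s-t+ia+ib)^2}{2pq}\Big\}f(t,b)\,dt\,d\gamma(b).
\]
Substitute $a=-px$, $b=-qu$, and absorb the densities into the functions. The kernel becomes $g_p^{-1}e^{isx}\,\mathcal G\,e^{-itu}$, with respect to Lebesgue measure. So $T$ is bounded, and we must show that it is a contraction.

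By density, let $f(s,b)=\sum_ka_k(s)b^k$ be a finite sum with $\widehat{a_k}\in C_c^\infty(\RR)$. Then $f$ is entire of exponential type in $s$ and rapidly decreasing on horizontal lines, which justifies the computations below. Let $X,Y$ be independent standard Gaussian variables. For $0\le\tau\le1$, put
\begin{align*}
U_\tau(s,b)&=\EE f\big(s+\sqrt{\tau pq}\,X+i\sqrt\tau\,Y,\ b+\sqrt\tau\,Y\big),\\
\Phi(\tau)&=\int_\RR\EE\big|U_\tau(s+i\sqrt\tau\,X,\sqrt{1-\tau}\,Y)\big|^p\,ds .
\end{align*}
A shift of the contour gives $Tf(s,a)=U_1(s+ia,0)$. Thus $\Phi(0)=\|f\|_p^p$ and $\Phi(1)=\|Tf\|_p^p$. The function $U=U_\tau$ satisfies
\[
2\,\partial_\tau U=(pq-1)U_{ss}+2iU_{sb}+U_{bb}.
\]
Let $Q$ be the real Hessian form of $|z|^p/p$ at the point $z=U$. Differentiating $\Phi$, and then integrating by parts in $s$, we get
\begin{align*}
\frac2p\Phi'&=\int\EE\Big\{|U|^{p-2}\RePt\overline U\big((pq-2)U_{ss}+2iU_{sb}\big)+Q(iU_s,iU_s)-Q(U_b,U_b)\Big\}ds\\
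&=\int\EE\Big\{Q(iU_s,iU_s)-(pq-2)Q(U_s,U_s)-2Q(U_s,iU_b)-Q(U_b,U_b)\Big\}ds .
\end{align*}
The last integrand vanishes where $U=0$. Elsewhere write $U_s/U=a_1+ia_2$, $U_b/U=b_1+ib_2$ and $k=p-1$, so that $pq-2=k+1/k$. Divided by $|U|^p$, the integrand is
\begin{multline*}
(ka_2^2+a_1^2)-(k+1/k)(ka_1^2+a_2^2)+2(ka_1b_2-a_2b_1)-(kb_1^2+b_2^2)\\
=-(ka_1-b_2)^2-\frac1k(a_2+kb_1)^2\le0 .
\end{multline*}
Hence $\Phi(1)\le\Phi(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Since $p^{1/p}q^{1/q}\to1$ as $p\to\infty$, \eqref{eqn:LPZ} reduces the theorem to a bounded range $2<p\le p_0$. All estimates below are uniform in this range.

By Lemma \ref{lem:cayley} we may work on the upper half-plane, where, with $c=2+\alpha$,
\[
P_\alpha f(x+iy)=\frac{(c-1)2^c}{4\pi}\iint\frac{f(u+iv)\,v^{c-2}}{(y+v-i(x-u))^c}\,du\,dv .
\]
Replace $y$ by $y/p$ and $v$ by $v/q$, and absorb the weights into the functions. This gives
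\begin{equation}\label{eqn:rescale}
N_p(1,\alpha)=\frac{c-1}{4\pi}\,p^{1/p}q^{1/q}\kappa_p^{\,c}\,\|K\|_p ,
\end{equation}
where $K$ acts on $L^p(y^{-2}dx\,dy)$ and has kernel
\[
k=\Big(\frac{y^{1/p}v^{1/q}}{y/p+v/q-i(x-u)}\Big)^c .
\]
By \eqref{eqn:stirling} and \eqref{eqn:rescale}, it suffices to prove that $c\|K\|_p\le g_p+o(1)$.

Put $\lambda=\log(y/v)$ and $\xi=(x-u)/(y/p+v/q)$. Then
\[
|k|=h(\lambda)^{-c}(1+\xi^2)^{-c/2},\qquad h(\lambda)=\frac{e^{\lambda/q}}p+\frac{e^{-\lambda/p}}q .
\]
The function $h$ is convex, grows exponentially, and has the nondegenerate minimum $h(0)=1$. When either point is fixed, the measure in the other point is at most $e^{|\lambda|}d\lambda\,d\xi$.

Fix $R>1$ and let $\ell=R/\sqrt c$. Cut the half-plane into the strips $e^a\le y<e^{a+\ell}$, where $a$ runs through a uniformly translated copy of $\ell\mathbb Z$. Cut each strip, with a uniform random offset, into rectangles of width $\ell e^a$. Two points lie in different rectangles with probability at most $e^\ell(|\lambda|+|\xi|)/\ell$. Every rectangle is equivalent to $B=[0,\ell)\times[1,e^\ell)$ under a translation and a dilation, and these commute with $K$. Averaging over the partition, and applying Schur's test to the remainder, we find
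\begin{align*}
\|K\|_p&\le\|1_BK1_B\|_p+\frac{e^\ell}\ell\iint(|\lambda|+|\xi|)\,|k|\,e^{|\lambda|}\,d\lambda\,d\xi\\
&\le\|1_BK1_B\|_p+\frac{C_{p_0}}{Rc}
\end{align*}
for large $c$, because the integral is $O(c^{-3/2})$.

Finally, write the two points of $B$ as $x/\sqrt c+ie^{s/\sqrt c}$ and $u/\sqrt c+ie^{t/\sqrt c}$, where now $x,s,u,t\in[0,R)$. The measure becomes $c^{-1}(1+o(1))\,dx\,ds$, and Taylor's formula gives
\[
k=e^{i\sqrt c\,(x-u)}\big(\mathcal G(x,s;u,t)+o(1)\big)
\]
uniformly on $[0,R)^4$. By Lemma \ref{lem:gauss}, $c\|1_BK1_B\|_p\le g_p+o(1)$. Let $c\to\infty$ and then $R\to\infty$.
\end{proof}

\section{The proof of Theorem \ref{thm:hardy}}

\noindent Here $n=1$ and $\epsilon=1+\alpha$. For $i\ge1$, let $\Delta_i$ be the projection onto the characters of $\TT^N$ whose last nonzero exponent is the $i$th and is positive. Let $\Delta_0$ be the mean. With $W_i=\sum_{l\ge i}w_l$, projecting one character at a time gives
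\begin{equation}\label{eqn:H}
(H_wf)_j=\sum_{i\le j}\Delta_i\tilde f_i,\qquad\tilde f_i=\frac1{W_i}\sum_{l\ge i}w_lf_l .
\end{equation}
We shall use the fact that if $n_{j+1}/n_j\to\infty$ for each $j$, then the curve $(e^{in_1t},\dots,e^{in_Nt})$ becomes equidistributed in $\TT^N$. Along it, a given nontrivial character eventually has a frequency with the sign of its last nonzero exponent.

\begin{lemma}\label{lem:lower}
We have $M_p<\infty$ and $\liminf_{\alpha\to-1^+}N_p(1,\alpha)\ge M_p$.
\end{lemma}

\begin{proof}
Let $J$ be a random index with law $w$, independent of $\zeta_1,\dots,\zeta_N$, and regard $f\in L^p_w$ as the random variable $f_J$. For $i=1,2,\dots$ in turn, reveal first whether $J\ge i$, and then, if so, the value of $\zeta_i$. In the resulting martingale of $f_J$, the steps of the second kind have differences $1_{\{J\ge i\}}(\EE_i-\EE_{i-1})\tilde f_i$, where $\EE_i$ conditions on $\zeta_1,\dots,\zeta_i$. Their sum, together with the mean of $f_J$, has norm at most $C_p\|f\|$ by Burkholder's inequality \cite{Bur}. To obtain $H_wf$ we apply $\sum_i\Delta_i$ to this sum. By equidistribution, that operator has norm at most that of the Riesz projection. So $M_p<\infty$.

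Now fix $w$ and a tuple $f$ of trigonometric polynomials. Under $v_\alpha$, the variable $u=(1-|z|^2)^\epsilon$ is uniform on $(0,1)$. Put $n_j=\lceil W_j^{-1/\epsilon}\rceil$ and $W_{N+1}=0$, and define
\[
\mathcal Jf(re^{it})=f_j(e^{in_1t},\dots,e^{in_jt})\qquad\text{where }W_{j+1}<u\le W_j .
\]
Then $\|\mathcal Jf\|_{L^p(v_\alpha)}\to\|f\|$ as $\epsilon\to0$, and likewise for $H_wf$. It remains to show that $P_\alpha\mathcal Jf-\mathcal JH_wf\to0$ in norm.

By linearity, let $f$ consist of one character, placed at level $l$. If the character is trivial, or its last nonzero exponent is negative, the difference is eventually zero. Otherwise it lies in the range of some $\Delta_i$ with $1\le i\le l$, and its frequency $k$ is asymptotic to a positive multiple of $W_i^{-1/\epsilon}$. Then $r^k=(1-u^{1/\epsilon})^{k/2}$ tends boundedly to $1_{\{u<W_i\}}$ for $u\neq W_i$. Hence
\[
P_\alpha\mathcal Jf=z^k\,\frac{\int_{W_{l+1}}^{W_l}r^k\,du}{\int_0^1r^{2k}\,du}
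=\frac{w_l}{W_i}\,e^{ikt}1_{\{u\le W_i\}}+o(1)=\mathcal JH_wf+o(1)
\]
in $L^p(v_\alpha)$.
\end{proof}

\begin{lemma}\label{lem:upper}
We have $\limsup_{\alpha\to-1^+}N_p(1,\alpha)\le M_p$.
\end{lemma}

\begin{proof}
For a polynomial $\phi$ and $k\ge1$, put
\[
\mathcal A_k\phi(x)=k\int_0^1\phi(xu)u^{k-1}du,\qquad
\mathcal B\phi(x)=\epsilon\int_0^1\phi\big(1-(1-x)u\big)u^{\epsilon-1}du .
\]
Writing $\phi$ for $\phi(|z|^2)$, define an operator $Q$ on the polynomials in $z,\bar z$ by
\[
Q(z^k\phi)=z^k\mathcal A_k\mathcal B\phi,\qquad Q\phi=\int\phi\,dv_\alpha,\qquad Q(\bar z^k\phi)=0 .
\]
We claim that $Q$ is symmetric and that $\|Q\|_r\le M_r$ for $1<r<\infty$.

Let $x_j=r_j^2=j/(N+1)$, and choose $w$ so that $W_j=(1-x_j)^\epsilon$. Put $Z_0=0$ and
\[
Z_j=r_j\,\frac{r_j\zeta_j+Z_{j-1}}{r_j+\zeta_j\overline{Z_{j-1}}} .
\]
Each sequence $(Z_j^k)_j$ is a Hardy martingale, and $Z_j$ is uniform on the circle of radius $r_j$. For a polynomial $f$ in $z,\bar z$, let $\mathcal If=(f(Z_j))_j$. Its norm in $L^r_w$ tends to $\|f\|_{L^r(v_\alpha)}$ as $N\to\infty$. If $f=z^k\phi$ with $k\ge1$, then \eqref{eqn:H} gives
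\[
(H_w\mathcal If)_j=\sum_{i=1}^jb_i(Z_i^k-Z_{i-1}^k),\qquad b_i=\frac1{W_i}\sum_{l\ge i}w_l\phi(x_l)=\mathcal B\phi(x_i)+O(1/N).
\]
This tuple is orthogonal to $\mathcal Ig$ when $g$ has a different angular frequency, while for $g=z^k\psi$,
\[
\langle H_w\mathcal If,\mathcal Ig\rangle=\sum_jw_j\overline{\psi(x_j)}\sum_{i=1}^jb_i(x_i^k-x_{i-1}^k)\longrightarrow\langle Qf,g\rangle .
\]
The same limit holds for $f=\phi$ and $f=\bar z^k\phi$, directly from \eqref{eqn:H}. This proves the claim.

The operator $\mathcal A_k\mathcal B$ preserves the polynomials of degree at most $j$, and multiplies the coefficient of $x^j$ by $\frac k{k+j}\cdot\frac\epsilon{\epsilon+j}$. Being symmetric, $Q$ is therefore diagonal in an orthogonal basis of $L^2(v_\alpha)$. Its eigenvalue is $1$ on the holomorphic monomials, and all other eigenvalues lie in $[0,\epsilon]$. So for $\epsilon<1$ we have $Q^m\to P_\alpha$ on $L^2$ and $\|Q^{m+1}-Q^m\|_2\le\epsilon^m$. Interpolating between $L^2$ and $L^{2p}$, we find $\vartheta=\vartheta(p)\in(0,1)$ such that
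\[
\|P_\alpha-Q\|_p\le\sum_{m\ge1}\epsilon^{m\vartheta}\big(2M_{2p}^{m+1}\big)^{1-\vartheta}.
\]
The right side tends to $0$ with $\epsilon$.
\end{proof}

\begin{lemma}\label{lem:strict}
We have $M_p>\csc(\pi/p)$.
\end{lemma}

\begin{proof}
Write $H=\csc(\pi/p)$, $\vartheta_0=\pi/(2p)$ and $\omega=ie^{-i\vartheta_0}=e^{i(p-1)\vartheta_0}$. We perturb the classical test functions for the Riesz projection.

Let $0<\vartheta<\vartheta_0$ and $\gamma=\cos2\vartheta$. For $|a|<\vartheta$, let $\tau_a$ map the disk conformally onto the strip $|\ImPt\tau|<\vartheta$, with $\tau_a(0)=ia$. Put $G_a=e^{\tau_a}$. On $\TT$ we have $\ImPt\tau_a=\pm\vartheta$, and so
\[
\phi_a:=G_a-\gamma\overline{G_a}=\pm i\sin(2\vartheta)\,\overline{G_a}.
\]
For $0\le r\le p$, the mean value property gives
\begin{equation}\label{eqn:moments}
\int_\TT e^{r\tau_a}=e^{ira},\qquad\int_\TT|G_a|^r=\frac{\cos ra}{\cos r\vartheta}.
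\end{equation}
As $\vartheta\to\vartheta_0$, the moments of order $r<p$ stay bounded, whereas $\|G_0\|_p\to\infty$. The arc $I$ on which $\ImPt\tau_0=\vartheta$ carries half of $\int|G_0|^p$.

Fix a small $\eta>0$. We take $N=2$ and the weights $(0,1-w,w)$; the zero weight is allowed by continuity in \eqref{eqn:H}. Put
\[
w=\eta^3,\qquad a=\vartheta-\eta,\qquad\delta=i\eta^{3/2}\omega,\qquad\beta=e^{i\eta}\delta-\gamma e^{-i\vartheta}(e^{2i\eta}-1).
\]
Regard $G_0,\phi_0$ as functions of $\zeta_1$, and $G_a,\phi_a$ as functions of $\zeta_2$. For $\zeta_1\notin I$, let $f_1=f_2=\phi_0$ and $g_2=G_0$. For $\zeta_1\in I$, let
\[
f_1=\phi_0-\frac w{1-w}\beta|G_0|,\qquad f_2=e^{i\eta}|G_0|(\phi_a+\delta),\qquad g_2=e^{i\eta}|G_0|G_a .
\]
The mean of $(1-w)f_1+wf_2$ in $\zeta_2$ is $\phi_0$, and $\Delta_2f_2=g_2-G_0$. So by \eqref{eqn:H}, the two components of $H_wf$ are $G_0-\gamma$ and $g_2-\gamma$. Removing the constant $\gamma$ changes $\|H_wf\|^p$ by $O(1)$ as $\vartheta\to\vartheta_0$, because the moments of order $p-1$ are bounded. Also $H|\phi_0|\le|G_0|$. Therefore
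\begin{equation}\label{eqn:deficit}
H^p\|f\|^p-\|H_wf\|^p\le O(1)+\tfrac12\|G_0\|_p^p\,\big((1-w)D_1+wD_2\big),
\end{equation}
where
\[
D_1=H^p\Big|ie^{-i\vartheta}\sin2\vartheta-\frac{w\beta}{1-w}\Big|^p-1,\qquad
D_2=\int_\TT\big(H^p|\phi_a+\delta|^p-|G_a|^p\big).
\]

Let $\vartheta\to\vartheta_0$. In the limit, $\RePt\beta\bar\omega=-\eta^{3/2}\sin\eta-\cos(\pi/p)\sin2\eta$, so that
\[
\lim\frac{1-w}wD_1=p\cot\frac\pi p\,\sin2\eta+pH\eta^{3/2}\sin\eta+O(\eta^3).
\]
By \eqref{eqn:moments},
\[
\int_\TT\big(H^p|\phi_a|^p-|G_a|^p\big)=\big(H^p\sin^p2\vartheta-1\big)\frac{\cos pa}{\cos p\vartheta}\longrightarrow-2\cot\frac\pi p\,\sin p\eta .
\]
The argument of $\phi_a$ is $\pm(\pi/2-\vartheta)=\pm(p-1)\vartheta+o(1)$. Hence, again by \eqref{eqn:moments},
\[
\int_\TT|\phi_a|^{p-2}\phi_a\longrightarrow H^{1-p}\,\omega\,e^{-i(p-1)\eta}.
\]
We expand $|\phi_a+\delta|^p$ to first order in $\delta$. The remainder has integral $O(|\delta|^2)$, since the moment of order $p-2$ is bounded. Thus
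\[
\limsup D_2\le-2\cot\frac\pi p\,\sin p\eta-pH\eta^{3/2}\sin(p-1)\eta+O(\eta^3).
\]
Since $p\sin2\eta-2\sin p\eta=O(\eta^3)$, we arrive at
\[
\limsup_{\vartheta\to\vartheta_0}\frac{(1-w)D_1+wD_2}w\le-p(p-2)H\eta^{5/2}+O(\eta^3),
\]
with a constant depending only on $p$. This is negative for small $\eta$. Fixing such an $\eta$, we see that the right side of \eqref{eqn:deficit} tends to $-\infty$. So $\|H_wf\|>H\|f\|$ when $\vartheta$ is close to $\vartheta_0$.
\end{proof}

Theorem \ref{thm:hardy} follows from Lemmas \ref{lem:lower}, \ref{lem:upper} and \ref{lem:strict}.

\section{Further remarks on the upper bound}

\noindent The factor $n^4$ has two sources. On a ball, a dyadic block is replaced by $O(n^3)$ single degrees, and the blocks are then divided into $O(n)$ classes. We use the triangle inequality in both places, so there is no reason to think that the exponent is optimal.

Theorems \ref{thm:main} and \ref{thm:large} suggest that $N_p(n,\alpha)/\Lambda_p(n+1+\alpha)$ tends to $1$ whenever $n+\alpha\to\infty$. We have not proved this. Nor do we know whether the ratio is exactly $1$ once $n+\alpha$ is large enough; Theorem \ref{thm:hardy} shows that some restriction of this kind is necessary. It would also be interesting to find the value of $M_p$.

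\end{document}
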